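\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Wr}{W_{\mathrm{rad}}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\PS}[1]{\textnormal{(PS)$_{#1}$}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Short proofs for double phase equations in $\R^N$]{Short proofs of the embedding triangle and the compactness threshold for double phase equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perera and Winkert determined all continuous and compact embeddings of the radial energy space of $-\Delta_p u-\operatorname{div}(|x|^{-b}|\nabla u|^{q-2}\nabla u)$ into Lebesgue spaces with power weights, as well as the Palais-Smale threshold of an associated doubly critical equation. We give short, self-contained proofs of both theorems. The embedding theorem follows from one convolution inequality and one series of dilated bumps. The threshold is obtained without extremal functions and without regularizing the operator, and our argument shows that it remains optimal when the critical terms are weighted.
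\end{abstract}

\maketitle

\section{Introduction}

This note concerns radial solutions of
\begin{equation}\label{eq:main}
-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u+|x|^{-b}|\nabla u|^{q-2}\nabla u\big)=f(|x|,u)\quad\text{in }\R^N,
\end{equation}
with $1<p<q<N$ and $0\le b<N-q$. The variational theory developed for this equation by Perera and Winkert \cite{PW} rests on two main theorems.
\begin{enumerate}
\item[(a)] \emph{The embedding triangle} \cite[Theorem 1.1]{PW} lists the spaces $L^s(\R^N;|x|^{-c})$ into which the radial energy space embeds continuously or compactly.
\item[(b)] \emph{The compactness threshold} \cite[Theorem 1.6]{PW} gives the first level at which the Palais-Smale condition fails when $f$ has a critical term for each phase.
\end{enumerate}
We reprove both in full, using no result of \cite{PW}. The point of view is to measure everything against $\mathrm{d}r/r$, where $r=|x|$. Each phase is then described by a single decay rate, and the two phases can be handled together.

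\subsection{Background and related work}

Compactness from a pointwise bound on radial functions goes back to Strauss \cite{St}; see Su, Wang, and Willem \cite{SWW} for weighted spaces. Rabier \cite{Ra} characterized the embeddings of power-weighted spaces with one gradient term. Working with $\mathrm{d}r/r$ amounts to the Emden-Fowler substitution, used by Catrina and Wang \cite{CW} and by Musina \cite{Mu}. Musina identifies the radial space of a single phase with a Sobolev space on the line, and our Lemma \ref{lem:young} is a form of this fact. Its proof is the classical convolution proof of Hardy's inequality. Sums of disjoint bumps are likewise a standard test of sharpness.

A minimum of two single-term thresholds appears in Filippucci, Pucci, and Robert \cite{FPR} for the $p$-Laplacian. The idea of deriving a Poho\v{z}aev identity from convexity, by comparing a solution with its rescalings, is found in Perera and Sportelli \cite{PS}. They treat sums of fractional $p$-Laplacians, under a condition that excludes unweighted powers. See also Byeon, Ikoma, Malchiodi, and Mari \cite{BIMM} for a Poho\v{z}aev identity for functionals with a nonsmooth convex principal part. From \cite{PW} we keep the dilations in Theorem \ref{thm:emb}\,(iii) and the Brezis-Lieb scheme, with its case distinction, in Subsection \ref{ss:threshold}.

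\subsection{Functional setting and the embedding triangle}

Put $(p_1,b_1)=(p,0)$ and $(p_2,b_2)=(q,b)$, and for $i=1,2$ let
\[
X_i(u)=\int_{\R^N}|x|^{-b_i}|\nabla u|^{p_i}\dd x,\qquad a_i=\frac{N-b_i}{p_i}-1 .
\]
Then $0<a_2<a_1$. The critical exponents of the two phases are $p^*=N/a_1$ and $q^*_b=N/a_2$. Let $W$ be the completion of $C_c^\infty(\R^N)$ in the norm $\norm{u}=X_1(u)^{1/p}+X_2(u)^{1/q}$, regarded as a subspace of $L^{p^*}(\R^N)$ by the Sobolev inequality. Let $\Wr$ be its closed subspace of radial functions. It is reflexive, being isomorphic to a closed subspace of $L^p\times L^q$.

For $R>0$, set $\Omega^1_R=\{|x|<R\}$ and $\Omega^2_R=\{|x|>1/R\}$. We say that a sequence $(u_j)$ in $\Wr$ \emph{escapes in phase $i$} if $X_i(u_j)$ has a finite positive limit, $X_{3-i}(u_j)\to0$, and
\[
\int_{\Omega^i_R}|x|^{-b_i}|\nabla u_j|^{p_i}\dd x\to0\quad\text{for every }R>0.
\]
For $i=1$ this is spreading to infinity in the $p$-phase, and for $i=2$ it is concentration at the origin in the $q$-phase. Such a sequence is bounded. It converges weakly to $0$, because $X_{3-i}$ is weakly lower semicontinuous and vanishes only at $0$. Since $X_i(u_j)$ has a positive limit, no subsequence converges strongly.

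\begin{theorem}\label{thm:emb}
Let $s\ge1$, $c\in\R$, and $\gamma=(N-c)/s$.
\begin{enumerate}
\item[(i)] $\Wr$ embeds continuously in $L^s(\R^N;|x|^{-c})$ if $a_2<\gamma<a_1$, or if $\gamma=a_i$ and $s\ge p_i$ for some $i\in\{1,2\}$. In all other cases, $\Wr\not\subset L^s(\R^N;|x|^{-c})$.
\item[(ii)] There is a compact embedding if and only if $a_2<\gamma<a_1$.
\item[(iii)] Let $\gamma=a_i$, $s\ge p_i$, and $u\in\Wr\setminus\{0\}$. The dilations $t^{a_i}u(tx)$ preserve $X_i$ and the $L^s(\R^N;|x|^{-c})$-norm. They escape in phase $i$ as $t\to0$ if $i=1$, and as $t\to\infty$ if $i=2$.
\end{enumerate}
\end{theorem}

For $c\ge0$ this is \cite[Theorem 1.1]{PW}. Indeed, $a_2<\gamma<a_1$ reads $N(1-s/p^*)<c<N(1-s/q^*_b)$, which defines the region $\mathcal T_{\rm c}$ of that paper. The two remaining cases in (i) are its critical segments, from $(p,p)$ to $(p^*,0)$ and from $(q,q+b)$ to $(q^*_b,0)$.

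\subsection{The critical equation}

Take $\lambda\in\R$ and exponents
\begin{equation}\label{eq:hyp}
s_0>1,\qquad a_2<\gamma_0<a_1,\qquad s_i>q,\quad \gamma_i=a_i\quad(i=1,2).
\end{equation}
Put $c_k=N-\gamma_ks_k$, $\lambda_0=\lambda$, and $\lambda_1=\lambda_2=1$, and let the nonlinearity in \eqref{eq:main} be
\[
f(r,\xi)=\sum_{k=0}^2\lambda_k\,r^{-c_k}|\xi|^{s_k-2}\xi .
\]
Weak radial solutions are the critical points in $\Wr$ of
\[
E=I-\sum_{k=0}^2\frac{\lambda_k}{s_k}K_k,\qquad I=\frac{X_1}{p}+\frac{X_2}{q},\qquad K_k(u)=\int_{\R^N}|x|^{-c_k}|u|^{s_k}\dd x .
\]
This functional is $C^1$ by Theorem \ref{thm:emb}. A \PS{\ell} sequence is one with $E(u_j)\to\ell$ and $E'(u_j)\to0$ in $\Wr^*$. For $i=1,2$, define
\[
S_i=\inf_{u\in\Wr\setminus\{0\}}\frac{X_i(u)}{K_i(u)^{p_i/s_i}},\qquad m_i=S_i^{s_i/(s_i-p_i)},\qquad \beta_i=\Big(\frac1{p_i}-\frac1{s_i}\Big)m_i,
\]
and let $\beta^*=\min\{\beta_1,\beta_2\}$. These numbers are positive by Lemma \ref{lem:young} below. Finally, set
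\[
\alpha=\frac{b}{q-p},\qquad \sigma=\alpha p+N,\qquad \rho_k=(\alpha+1+\gamma_k)s_k .
\]
Note that $\sigma=(\alpha+1+a_i)p_i$ for both $i$, so $\rho_1,\rho_2>\sigma$.

\begin{theorem}\label{thm:ps}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] Every bounded \PS{\ell} sequence has a subsequence converging weakly to a critical point $u$ of $E$. Either this convergence is strong, or $\ell\ge E(u)+\beta^*$.
\item[(ii)] For $i=1,2$, there is a \PS{\beta_i} sequence that escapes in phase $i$. In particular, it is bounded, tends weakly to $0$, and has no convergent subsequence.
\item[(iii)] If $\lambda\ge0$ and $\rho_0\ge\sigma$, then all \PS{\ell} sequences with $\ell<\beta^*$ have convergent subsequences, and this fails for $\ell=\beta^*$.
\end{enumerate}
\end{theorem}

The choice $s_1=p^*$, $s_2=q^*_b$ gives \cite[Theorem 1.6]{PW}. In that case $c_1=c_2=0$, the condition $s_1,s_2>q$ is the hypothesis $q<p^*$, and
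\[
\beta_1=\frac1N\,S_1^{N/p},\qquad \beta_2=\frac{q+b}{Nq}\,S_2^{N/(q+b)} .
\]
For weighted critical terms, part (ii) supplies the optimality statement left unverified in \cite[Remark 4.11]{PW}.

\subsection{Organization of the paper}

Subsection \ref{ss:emb} contains the entire proof of Theorem \ref{thm:emb}. It needs no density lemma, spherical averaging, Arzel\`a-Ascoli argument, or closed graph theorem, and one counterexample covers all excluded parameters. The rest of Section \ref{s:setting} gives two lemmas, on the Poho\v{z}aev identity and on weak limits. Section \ref{s:critical} proves Theorem \ref{thm:ps}. There, Ekeland's principle replaces the Aubin-Talenti and Bliss extremals and their decay estimates, and one H\"older inequality replaces the projection and interpolation argument for boundedness.

\section{Functional setting}\label{s:setting}

Let $\omega$ be the area of the unit sphere, and let $\norm[m]{\cdot}$ be the norm of $L^m=L^m((0,\infty);\omega\dd r/r)$. Like every radial Sobolev function, $u\in\Wr$ has a profile $u(r)$ that is locally absolutely continuous on $(0,\infty)$, with $\nabla u=u'(r)\,x/r$ a.e. In polar coordinates,
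\begin{equation}\label{eq:polar}
X_i(u)^{1/p_i}=\norm[p_i]{r^{a_i+1}u'},\qquad \norm[L^s(\R^N;|x|^{-c})]{u}=\norm[s]{r^\gamma u},\quad \gamma=\frac{N-c}{s}.
\end{equation}
Hence the dilation $T^\gamma_tu(x)=t^\gamma u(tx)$ satisfies
\begin{equation}\label{eq:dil}
\norm[s]{r^\gamma\,T^\gamma_tu}=\norm[s]{r^\gamma u},\qquad X_i(T^\gamma_tu)=t^{(\gamma-a_i)p_i}X_i(u).
\end{equation}

\subsection{The embedding theorem}\label{ss:emb}

The Hardy, Sobolev, and Strauss inequalities for both phases are cases of one estimate.

\begin{lemma}\label{lem:young}
For $i=1,2$ and $p_i\le m\le\infty$, there is $C>0$ such that
\[
\norm[m]{r^{a_i}u}\le C\,X_i(u)^{1/p_i}\quad\text{for all }u\in\Wr .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:polar} and H\"older's inequality, $u'$ is integrable on $(1,\infty)$. So $u$ has a limit at infinity, and the limit is $0$ because $u\in L^{p^*}(\R^N)$. Therefore
\[
r^{a_i}u(r)=-\int_r^\infty\Big(\frac r\tau\Big)^{a_i}\,\tau^{a_i+1}u'(\tau)\,\frac{\mathrm{d}\tau}{\tau}.
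\]
In the variable $\log r$, this is a convolution of $r^{a_i+1}u'\in L^{p_i}$ with the kernel $r^{a_i}\mathbf 1_{(0,1)}$. Since $a_i>0$, the kernel lies in every $L^n$, $1\le n\le\infty$. Apply Young's inequality $\norm[m]{k*g}\le\norm[n]{k}\norm[p_i]{g}$, where $1+1/m=1/n+1/p_i$.
\end{proof}

The case $m=\infty$ shows that $u\mapsto u(r)$ is a bounded linear functional for each $r>0$. Thus \emph{weak convergence in $\Wr$ implies pointwise convergence on $(0,\infty)$}.

\begin{proof}[Proof of Theorem \ref{thm:emb}]
We distinguish three cases.

\emph{Case 1: $a_2<\gamma<a_1$.} Lemma \ref{lem:young} with $m=\infty$ gives
\[
|r^\gamma u(r)|\le C\norm{u}\min\{r^{\gamma-a_1},r^{\gamma-a_2}\},
\]
and the right side belongs to $L^s$. So the embedding is continuous. If $u_j\wto0$, then $u_j\to0$ pointwise, and $\norm[s]{r^\gamma u_j}\to0$ by dominated convergence. As $\Wr$ is reflexive, the embedding is compact.

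\emph{Case 2: $\gamma=a_i$ and $s\ge p_i$.} Continuity is Lemma \ref{lem:young} with $m=s$. Let $u\ne0$, and let $t\to0$ if $i=1$ and $t\to\infty$ if $i=2$. By \eqref{eq:dil}, $T^\gamma_t$ preserves $X_i(u)$ and $\norm[s]{r^\gamma u}$, while $X_{3-i}(T^\gamma_tu)\to0$. The contribution of $\Omega^i_R$ to $X_i(T^\gamma_tu)$ equals that of $t\,\Omega^i_R$ to $X_i(u)$, which tends to $0$. This proves (iii). Since $T^\gamma_tu\wto0$, the embedding is not compact.

\emph{Case 3: all other parameters.} Now $\gamma\ge a_1$ or $\gamma\le a_2$, and $s<p_i$ if $\gamma=a_i$. Put $t_k=2^{-k}$ if $\gamma\ge a_1$ and $t_k=2^k$ if $\gamma\le a_2$. Take a radial $\varphi\in C_c^\infty(\{1<|x|<2\})\setminus\{0\}$ and let
\[
u=\sum_{k=1}^\infty k^{-1/s}\,T^\gamma_{t_k}\varphi .
\]
The terms have disjoint supports, so \eqref{eq:dil} gives
\begin{align*}
X_i(u)&=X_i(\varphi)\sum_{k=1}^\infty k^{-p_i/s}\,2^{-kp_i|\gamma-a_i|}<\infty\quad(i=1,2),\\
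\norm[s]{r^\gamma u}^s&=\norm[s]{r^\gamma\varphi}^s\sum_{k=1}^\infty\frac1k=\infty .
\end{align*}
The convergence of the two series in the first line shows that the partial sums of $u$ are Cauchy in $\Wr$. Hence $u\in\Wr\setminus L^s(\R^N;|x|^{-c})$.
\end{proof}

\subsection{Poho\v{z}aev identity}

From now on, \eqref{eq:hyp} is assumed. The function $r^{\gamma_0-a_1}\mathbf 1_{(1,\infty)}+r^{\gamma_0-a_2}\mathbf 1_{(0,1)}$ lies in every $L^n$. So H\"older's inequality on $(1,\infty)$ and on $(0,1)$ gives, for every measurable $g$,
\begin{equation}\label{eq:holder}
\norm[m]{r^{\gamma_0}g}\le C\big(\norm[n_1]{r^{a_1}g}+\norm[n_2]{r^{a_2}g}\big)\quad\text{if }1\le m\le n_1,n_2\le\infty .
\end{equation}

\begin{lemma}\label{lem:poh}
If $E'(u)=0$, then
\[
\sigma I(u)=\sum_{k=0}^2\frac{\lambda_k\rho_k}{s_k}K_k(u).
\]
In particular, $E(u)\ge0$ when $\lambda\ge0$ and $\rho_0\ge\sigma$.
\end{lemma}

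\begin{proof}
Let $u_t(x)=t^{\alpha+1}u(x/t)$, so that $I(u_t)=t^\sigma I(u)$ by \eqref{eq:dil}. The convex functional $v\mapsto I(v)-I'(u)v$ has a minimum at $v=u$. Using $E'(u)u_t=0$, we see that
\[
h(t):=I(u_t)-I'(u)u_t=t^\sigma I(u)-\sum_{k=0}^2\lambda_k\,t^{\rho_k/s_k}H_k(t)
\]
has a minimum at $t=1$, where
\[
H_k(t)=\omega\int_0^\infty|V_k(r)|^{s_k-2}V_k(r)\,V_k(r/t)\,\frac{\mathrm{d}r}{r},\qquad V_k=r^{\gamma_k}u .
\]

We claim that $H_k$ is differentiable. Let $m=1$ if $k=0$ and $m=p_k$ if $k=1,2$. Then
\[
V_k\in L^m\cap L^\infty,\qquad rV_k'=\gamma_kV_k+r^{\gamma_k+1}u'\in L^m .
\]
For $k=1,2$, this follows from Lemma \ref{lem:young} and \eqref{eq:polar}. For $k=0$, it then follows from \eqref{eq:holder} with $g=u$ and $g=ru'$. Thus $V_k\in W^{1,m}(\R)$ as a function of $\log r$, so the curve of translates $t\mapsto V_k(\cdot/t)$ is differentiable in $L^m$. Also $|V_k|^{s_k-1}\in L^{m'}$, because $V_k\in L^m\cap L^\infty$ and $s_k\ge m$. This proves the claim.

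By H\"older's inequality, $H_k(t)\le H_k(1)=K_k(u)$, so $H_k'(1)=0$. The equation $h'(1)=0$ is now the stated identity. It gives $E(u)=\sum_k(\rho_k/\sigma-1)\lambda_kK_k(u)/s_k$, and the last assertion follows.
\end{proof}

\subsection{Weak limits of Palais-Smale sequences}

\begin{lemma}\label{lem:limit}
If $u_j\wto u$ and $E'(u_j)\to0$, then $u_j'\to u'$ a.e.\ along a subsequence, and $E'(u)=0$.
\end{lemma}

\begin{proof}
Set
\[
A(r,\xi)=r^{N-1}\big(|\xi|^{p-2}\xi+r^{-b}|\xi|^{q-2}\xi\big),\qquad G_j(r)=\int_0^r\tau^{N-1}f(\tau,u_j(\tau))\dd\tau .
\]
Since $|u_j(\tau)|\le C\tau^{-a_2}$, the integrand is bounded by $C\sum_k\tau^{(\gamma_k-a_2)s_k+a_2-1}$, which is integrable near $0$. By dominated convergence, $G_j(r)$ converges for every $r$.

Let $D=(1/R,R)$ with $R>1$, and let $\psi\in C_c^\infty(D)$. The function $w(x)=\int_{|x|}^\infty\psi\dd\tau$ is radial, belongs to $C_c^\infty(\R^N)$, and satisfies $\norm{w}\le C_R\norm[L^q(D)]{\psi}$. By Fubini's theorem,
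\[
E'(u_j)w=-\omega\int_D\big(A(r,u_j')+G_j\big)\psi\dd r .
\]
So $A(\cdot,u_j')+G_j\to0$ in $L^{q'}(D)$ for every $R$, and hence a.e.\ on $(0,\infty)$ along a subsequence. As $A(r,\cdot)$ is a homeomorphism of $\R$, the sequence $u_j'$ converges a.e.

A bounded sequence in a Lebesgue space with exponent in $(1,\infty)$ that converges a.e.\ also converges weakly to the same limit. This identifies the limit of $u_j'$ as $u'$. Applied to each term of $E'(u_j)$, it also gives $E'(u)v=\lim E'(u_j)v=0$ for all $v\in\Wr$.
\end{proof}

\section{The critical equation}\label{s:critical}

We use two standard results.
\begin{itemize}
\item \emph{The Brezis-Lieb lemma} \cite{BL}. If $1\le m<\infty$, $(g_j)$ is bounded in $L^m$, and $g_j\to g$ a.e., then $\norm[m]{g_j}^m=\norm[m]{g}^m+\norm[m]{g_j-g}^m+o(1)$.
\item \emph{Ekeland's principle} \cite{Ek}. If $Q$ is $C^1$ on a Banach space and $Q(z_j)\to\inf Q>-\infty$, then there are $u_j$ with $\norm{u_j-z_j}\to0$ and $Q'(u_j)\to0$.
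\end{itemize}
We also note that $S_im_i^{p_i/s_i}=m_i$.

\subsection{Threshold for compactness}\label{ss:threshold}

\begin{proof}[Proof of Theorem \ref{thm:ps}\,\textnormal{(i)}]
By Lemma \ref{lem:limit}, we may pass to a subsequence with $u_j\wto u$, $u_j'\to u'$ a.e., and $E'(u)=0$. We may also assume that $X_i(u_j-u)\to x_i$ and $K_i(u_j-u)\to y_i$ for $i=1,2$. Then $x_i\ge S_iy_i^{p_i/s_i}$, and $K_0(u_j)\to K_0(u)$ by Theorem \ref{thm:emb}. Applying the Brezis-Lieb lemma to $E'(u_j)u_j\to0=E'(u)u$ and to $E(u_j)\to\ell$, we obtain $x_1+x_2=y_1+y_2$ and
\[
\ell-E(u)=\sum_{i=1}^2\Big(\frac{x_i}{p_i}-\frac{y_i}{s_i}\Big)=\sum_{i=1}^2\Big[\Big(\frac1{p_i}-\frac1q\Big)x_i+\Big(\frac1q-\frac1{s_i}\Big)y_i\Big].
\]
All coefficients in the last sum are nonnegative.

If $x_1+x_2=0$, the convergence is strong. Otherwise some $i$ has $y_i>0$ and $y_i\ge x_i$. From $y_i\ge x_i\ge S_iy_i^{p_i/s_i}$ we get $y_i\ge m_i$, and then $x_i\ge m_i$. The $i$th bracket alone is therefore at least $(1/p_i-1/s_i)m_i=\beta_i$.
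\end{proof}

\subsection{Optimality of the threshold}

\begin{proof}[Proof of Theorem \ref{thm:ps}\,\textnormal{(ii)}]
Fix $i$. The functional
\[
Q=\frac1{p_i}\big(X_i-S_iK_i^{p_i/s_i}\big)
\]
is nonnegative on $\Wr$. It is $C^1$, since $K_i^{p_i/s_i}$ is the $p_i$th power of a weighted $L^{s_i}$-norm and $p_i,s_i>1$. By the definition of $S_i$, there are $z_j$ with $K_i(z_j)=m_i$ and $X_i(z_j)\to m_i$. Thus $Q(z_j)\to0=\inf Q$.

By Theorem \ref{thm:emb}\,(iii), we can dilate each $z_j$, without changing $X_i(z_j)$ or $K_i(z_j)$, until both $X_{3-i}(z_j)$ and the contribution of $\Omega^i_j$ to $X_i(z_j)$ are below $1/j$. Then $(z_j)$ escapes in phase $i$. Ekeland's principle gives $u_j\in\Wr$ with $\norm{u_j-z_j}\to0$ and $Q'(u_j)\to0$. So $(u_j)$ also escapes in phase $i$, and $X_i(u_j),K_i(u_j)\to m_i$.

The remaining terms $X_{3-i}$, $K_{3-i}$, and $K_0$ of $E$ tend to $0$ along $(u_j)$: the first by the definition of escape, the second by Lemma \ref{lem:young}, and the third by compactness. Their derivatives tend to $0$ as well, because H\"older's inequality gives
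\[
\norm{X_n'(u)}\le CX_n(u)^{1-1/p_n},\qquad \norm{K_k'(u)}\le CK_k(u)^{1-1/s_k}
\]
for $n=1,2$ and $k=0,1,2$. Hence $E(u_j)\to\beta_i$ and
\[
E'(u_j)=Q'(u_j)+\frac1{s_i}\big(S_iK_i(u_j)^{p_i/s_i-1}-1\big)K_i'(u_j)+o(1)\to0,
\]
since $S_im_i^{p_i/s_i-1}=1$.
\end{proof}

\subsection{Boundedness of Palais-Smale sequences}

\begin{proof}[Proof of Theorem \ref{thm:ps}\,\textnormal{(iii)}]
Fix $\theta$ with $q<\theta<\min\{s_1,s_2\}$. For $u\in\Wr$,
\[
E(u)-\frac1\theta E'(u)u=\sum_{i=1}^2\Big(\frac1{p_i}-\frac1\theta\Big)X_i(u)+\sum_{k=0}^2\lambda_k\Big(\frac1\theta-\frac1{s_k}\Big)K_k(u).
\]
The last sum is bounded below on $\Wr$. If $s_0\ge\theta$, all its terms are nonnegative. If $s_0<\theta$, then \eqref{eq:holder} gives
\[
K_0\le C\big(K_1^{s_0/s_1}+K_2^{s_0/s_2}\big)
\]
with both exponents less than $1$, so the positive terms in $K_1$ and $K_2$ absorb the term in $K_0$ up to a constant. Consequently, every \PS{\ell} sequence satisfies $X_1(u_j)+X_2(u_j)\le C(1+\norm{u_j})$. Since $1<p<q$, it is bounded.

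Now let $\ell<\beta^*$. The critical point $u$ given by (i) has $E(u)\ge0$ by Lemma \ref{lem:poh}. So $\ell\ge E(u)+\beta^*$ is impossible, and a subsequence converges strongly. The failure at $\ell=\beta^*$ follows from (ii).
\end{proof}

\subsection{Concluding remarks}

The proof of Theorem \ref{thm:ps} is unchanged if the critical terms carry positive coefficients, which can be included in the definitions of $K_1$ and $K_2$. The boundedness argument uses both critical terms, so it does not settle the question raised in \cite{PW} about boundedness when the first one is absent. The existence and multiplicity results of \cite{PW} also require abstract critical point theory and are not reproved here.

\end{document}
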